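\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\op}{\mathcal}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Ed}{\mathrm{Ed}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Colored trees and the bar construction of a semi-direct product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B.\ Ward's theorem that the bar construction of a semi-direct product operad $\op{P}\rtimes G$ is equivalent, as a cooperad, to the Borel construction of the bar construction of $\op{P}$. We identify the former with the $G$-orbits of a space of weighted trees whose edges are colored by points of $EG$. The equivalence then becomes the inclusion of the trees of a single color.
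\end{abstract}

\maketitle

Let $G$ be a topological group acting on a reduced operad $\op{P}$ in based spaces. The bar construction $\sB(\op{P})$ is a cooperad \cite{Ching} with an action of $G$, so its levelwise Borel construction $EG_+\wedge_G\sB(\op{P})$ is a cooperad too. One may instead absorb the group into the operad, forming the semi-direct product $\op{P}\rtimes G$ of \cite{Markl,SW}, and apply $\sB$ afterwards. We give a new proof of the main theorem of \cite{Ward}, which compares the two.

\begin{theoremA}[Ward]
For every topological group $G$ and every reduced $G$-operad $\op{P}$ in based spaces, there are a cooperad structure on $\sB(\op{P}\rtimes G)$ and a morphism of cooperads
\begin{equation*}
\sigma\colon EG_+\wedge_G\sB(\op{P})\longrightarrow\sB(\op{P}\rtimes G)
\end{equation*}
which in each arity $n$ is a based $S_n$-equivariant homotopy equivalence.
\end{theoremA}

No cofibrancy hypothesis is placed on $G$ or $\op{P}$. The motivating example is the action of $SO(d)$ on the little $d$-disks, where the theorem describes the bar construction of the framed little disks. For $d=2$ it is a topological counterpart of the results of \cite{DCV} on the Batalin--Vilkovisky operad.

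The only earlier proof we know is Ward's. It encodes a point of $\sB(\op{P}\rtimes G)$ as a tree with marked branches, by a bijection which is not continuous. The map $\sigma$, a retraction, and a homotopy which sweeps up the tree correcting labels as it goes are each shown to be continuous by examining how edge weights can tend to zero. Here those arguments are replaced by one homeomorphism,
\begin{equation}\label{model}
\sB(\op{P}\rtimes G)\cong \sB_{EG}(\op{P})/G,
\end{equation}
where $\sB_{EG}(\op{P})$ is Ching's space of weighted trees with a point of $EG$, a \emph{color}, attached to each edge. In this model the cooperad structure cuts an edge and lets both halves keep its color. The map $\sigma$ gives all edges the same color, and the homotopy moves every color to that of the root. The weights and the vertex labels never move.

The cooperad structure, the map $\sigma$ and its retraction turn out to be Ward's; our contribution is the model \eqref{model} and the proof it allows. Weighted trees and their degrafting are due to Ching \cite{Ching}, who notes that Salvatore had found the cooperad structure earlier in unpublished work. Proposition \ref{unlevel} below is a colored version of \cite[Proposition 4.13]{Ching}. To reach it we use the classical passage to homogeneous coordinates on $EG$ \cite{Segal1,Segal2}, with trees in place of intervals. The idea that a framed operad is a quotient by the structure group is also known in an $\infty$-categorical form; see \cite[Proposition 2.2]{HKK} for the little cubes. The proof uses no result from \cite{Ward}.

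Section \ref{background} fixes notation. Section \ref{cooperad} defines the colored bar construction and its cooperad structure. Section \ref{mainthmsec} establishes \eqref{model} and deduces Theorem A, and Section \ref{discsec} matches our maps with Ward's. An appendix records the model of $EG$ that we use.

\section{Prerequisites}\label{background}

We work in the category of $k$-spaces, where a finite product of quotient maps is a quotient map. (To obtain Theorem A for weak Hausdorff $k$-spaces, apply the weak Hausdorff reflection, which preserves colimits and finite products.) A continuous surjection $K\to D$ of compact Hausdorff spaces is a quotient map, so for any space $Z$:
\begin{equation}\label{Q}
\text{a function on $Z\times D$ is continuous if its pullback to $Z\times K$ is.}
\end{equation}

Operads and cooperads are indexed by nonempty finite sets; the arity $0$ term is a point throughout. A cooperad $\op{C}$ has a counit $\op{C}(1)\to S^0$ and decomposition maps $\op{C}(A\cup_aB)\to\op{C}(A)\wedge\op{C}(B)$, where $A\cup_aB=(A\setminus\{a\})\sqcup B$, satisfying the duals of the operad axioms. An operad $\op{P}$ is \emph{reduced} if its unit $S^0\to\op{P}(1)$ is an isomorphism. Every map and homotopy below is natural for bijections of the indexing set, and this gives the $S_n$-equivariance in Theorem A.

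\subsection{Trees}
We name an edge by the set of leaves above it. Thus an \emph{$A$-tree} is a collection $\sT$ of nonempty subsets of $A$, its \emph{edges}, any two of which are nested or disjoint, and which includes $A$ (the root) and all singletons (the leaves). The remaining edges are \emph{internal}. On top of each non-singleton edge $E$ is a vertex, whose inputs are the maximal edges properly contained in $E$.

A \emph{weighting} assigns to each edge a length $w_E\geq0$ so that every path from the root to a leaf has total length $1$. The weightings form a compact polytope $w(\sT)$. The \emph{height} of a point of a weighted tree is its distance from the bottom of the root.

A \emph{level tree} $\sL$ on $A$ is a sequence $\lambda_0,\dots,\lambda_k$ of partitions of $A$, each refining or equal to the one before, where $\lambda_0=\{A\}$ and $\lambda_k$ consists of singletons. Its edges at level $i$ are the pairs $(E,i)$ with $E\in\lambda_i$, and $\Ed(\sL)$ is the set of all its edges. For $i<k$ there is a vertex on top of $(E,i)$, whose inputs are the edges $(F,i+1)$ with $F\subseteq E$. These vertices may be unary.

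For an operad $\op{Q}$, we write $\op{Q}(\sT)$ or $\op{Q}(\sL)$ for the smash product, over all vertices $v$, of the spaces $\op{Q}(\text{inputs of }v)$. Its points are called \emph{labelings}.

\subsection{Bar construction}
Let $\op{Q}\to\op{I}$ be an augmented operad, where $\op{I}$ is $S^0$ in arity $1$ and a point otherwise. Then $\sB(\op{Q})$ is the realization of the simplicial bar construction $\sB_\bullet(\op{Q})$, given by
\begin{equation*}
\sB_k(\op{Q})(A)=\op{Q}^{\circ k}(A)=\bigvee_{\sL=(\lambda_0,\dots,\lambda_k)}\op{Q}(\sL).
\end{equation*}
The degeneracy $s_i$ repeats level $i$ and labels the new vertices by the unit. The face $d_i$ deletes level $i$. For $0<i<k$ it composes the labels across that level. For $i=0$ or $k$ it applies the augmentation to the vertices adjacent to that level, and so gives the base point if any of them is not unary.

\subsection{Semi-direct products}
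From now on $\op{P}$ is a reduced operad in based left $G$-spaces. The operad $\op{P}\rtimes G$ has $(\op{P}\rtimes G)(A)=\op{P}(A)\wedge(G^A)_+$ and
\begin{equation}\label{sdp}
\big(p;(g_c)_{c\in A}\big)\circ_a\big(q;(h_b)_{b\in B}\big)
=\big(p\circ_a g_aq;\ (g_c)_{c\neq a},\ (g_ah_b)_{b\in B}\big).
\end{equation}
It is augmented by the map $G_+\to S^0$ which collapses $G$ to the non-base point.

\section{Cooperad structures}\label{cooperad}

\subsection{The colored bar construction}

\begin{definition}\label{colored}
For a nonempty space $X$, let
\begin{equation*}
\sB_X(\op{P})(A)=\Big[\bigvee_{A\text{-trees }\sT}\op{P}(\sT)\wedge\big(w(\sT)\times X^{\sT}\big)_+\Big]\Big/\sim .
\end{equation*}
We write a representative as $(p,w,\xi)$ and call $\xi_E\in X$ the \emph{color} of $E$. The relations are:
\begin{enumerate}
\item a tree whose root or one of whose leaves has weight $0$ is the base point;
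\item an internal edge of weight $0$ may be contracted, composing the labels at its ends and discarding its color.
\end{enumerate}
\end{definition}

In particular the color of an edge of weight $0$ is immaterial. Since $\op{P}$ is associative, the result of contracting all internal edges of weight $0$ does not depend on the order. It follows that representatives with $p\neq\ast$ and all weights positive are equivalent neither to each other nor to the base point.

When $X$ is a point this is Ching's model of $\sB(\op{P})$, and we identify the two. (This identification is \cite[Proposition 4.13]{Ching}, and is also the case $G=\{e\}$ of Proposition \ref{unlevel}.)

\subsection{Degrafting}
Let $\sT$ be an $(A\cup_aB)$-tree having $B$ as an edge. Cutting this edge produces an $A$-tree $\sT'$ and a $B$-tree $\sT''$. The two halves of the cut edge are the leaf $a$ of $\sT'$ and the root of $\sT''$. A labeling $p$ of $\sT$ splits as $p'\wedge p''$. A coloring $\xi$ gives colorings $\xi'$ and $\xi''$, in which both halves have the color $\xi_B$.

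For the weights, consider the \emph{grafting map} $w(\sT')\times w(\sT'')\to w(\sT)$, which replaces the leaf $a$ by a copy of $\sT''$ scaled by $w'_a$. It is a continuous surjection. A weighting $w$ determines $w'$, and it determines $w''$ unless $w'_a=0$. We set
\begin{equation}\label{degraft}
(p,w,\xi)\longmapsto (p',w',\xi')\wedge(p'',w'',\xi'')
\end{equation}
for any preimage $(w',w'')$ of $w$. This is unambiguous, since $w'_a=0$ gives the base point. Trees which do not have $B$ as an edge are sent to the base point. When $X$ is a point, these are the decomposition maps of \cite[Section 4.3]{Ching}.

\begin{proposition}\label{coop}
These maps, with the counit $\sB_X(\op{P})(1)=X_+\to S^0$, make $\sB_X(\op{P})$ a cooperad. If $X$ is a $G$-space, the diagonal action on labels and colors makes it a $G$-cooperad.
\end{proposition}

\begin{proof}
The map \eqref{degraft} is continuous by \eqref{Q}, applied to the grafting map. We check that it respects the relations. If $B\notin\sT$ or $w'_a=0$, the value is the base point, and this persists when an edge is contracted. Otherwise an edge $E$ of weight $0$ still has weight $0$ in the piece containing it, where we count $B$ as part of $\sT''$. If $E$ is the root, a leaf or $B$, then it is the root or a leaf of its piece, and the value is the base point. This is what is required, because contracting $B$ leaves a tree without the edge $B$. Any other $E$ is internal in its piece, and contracting it commutes with cutting.

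Grafting of weightings is associative: with three pieces, either order scales the upper two by $w'_a$ and $w'_aw''_b$ if they are stacked, and by $w'_a$ and $w'_{c}$ if they are attached at distinct leaves $a,c$. Hence both ways of making two cuts return the same three labeled, weighted, colored pieces, or both give the base point because an edge is missing. This is coassociativity. Cutting a leaf or the root returns the original tree together with a single colored edge, which gives the counit axioms. Equivariance is clear from \eqref{degraft}.
\end{proof}

The orbits $\op{C}/G$ of a $G$-cooperad form a cooperad, by way of the natural map $(Y\wedge Y')/G\to Y/G\wedge Y'/G$. Thus $\sB_{EG}(\op{P})/G$ is a cooperad. So is the Borel construction
\begin{equation*}
EG_+\wedge_G\sB(\op{P})=\big(EG_+\wedge\sB(\op{P})\big)/G,
\end{equation*}
where $EG_+\wedge\sB(\op{P})$ is a $G$-cooperad by way of the diagonal of $EG$.

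\section{Proof of the main theorem}\label{mainthmsec}

We obtain \eqref{model} in two steps, first changing variables and then forgetting the levels. As in Appendix \ref{EGsec}, a point of $EG$ is a weighted list $[x_0,\dots,x_m;u_0,\dots,u_m]$ of elements of $G$.

\subsection{The change of variables}
Define a simplicial based $G$-space of labeled level trees whose edges are colored by $G$:
\begin{equation*}
C_k(A)=\bigvee_{\sL=(\lambda_0,\dots,\lambda_k)}\op{P}(\sL)\wedge\big(G^{\Ed(\sL)}\big)_+ .
\end{equation*}
The maps $d_i$ and $s_i$ act on $\sL$ and its labels as in $\sB_\bullet(\op{P})$, and they delete and repeat the colors at level $i$ respectively. The group acts on all labels and, by left multiplication, on all colors.

\begin{lemma}\label{change}
There is an isomorphism of simplicial spaces $C_\bullet(A)/G\cong\sB_\bullet(\op{P}\rtimes G)(A)$.
\end{lemma}

\begin{proof}
If a vertex has label $p$, output color $x$ and input colors $(y_c)$, give it the new label
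\begin{equation}\label{theta}
\big(x^{-1}p;\ (x^{-1}y_c)\big)\in\op{P}\rtimes G .
\end{equation}
This is $G$-invariant, so it defines a map $C_k(A)/G\to\sB_k(\op{P}\rtimes G)(A)$. For the inverse, color the root by $e$. Working upward, if a vertex has label $(q;(g_c))$ and its output has received the color $x$, give it the label $xq$ and give its inputs the colors $xg_c$. Both maps are continuous. They are mutually inverse because every non-base orbit has exactly one member with root color $e$.

By \eqref{sdp} and the equivariance of composition in $\op{P}$,
\begin{multline*}
\big(x^{-1}p;(x^{-1}y_c)\big)\circ_a\big(y_a^{-1}q;(y_a^{-1}z_b)\big)\\
=\big(x^{-1}(p\circ_aq);\ (x^{-1}y_c)_{c\neq a},\ (x^{-1}z_b)\big).
\end{multline*}
So composing across an edge simply deletes its color $y_a$, and the inner faces are preserved. The outer faces on both sides give the base point or discard a row of unary vertices, leaving the other labels \eqref{theta} unchanged. Finally, a unary vertex with equal input and output colors receives the unit as its label, so the degeneracies are preserved.
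\end{proof}

\subsection{Forgetting the levels}

\begin{proposition}\label{unlevel}
There is a $G$-homeomorphism $\phi\colon|C_\bullet(A)|\to\sB_{EG}(\op{P})(A)$.
\end{proposition}

\begin{proof}
\emph{Construction.} Consider a simplex $(p,x)\in C_k(A)$ with level tree $\sL$, and a point $t=(t_0,\dots,t_k)\in\Delta^k$. The blocks of all the partitions in $\sL$ form an $A$-tree $\sT$, which is $\sL$ with its unary vertices erased. Since $\op{P}$ is reduced, $\op{P}(\sL)=\op{P}(\sT)$. Each $E\in\sT$ occupies an interval of levels $J_E=\{i: E\in\lambda_i\}$, and these intervals partition $\{0,\dots,k\}$ along each path from the root to a leaf. So $w_E=\sum_{i\in J_E}t_i$ is a weighting of $\sT$. Choose points $u_E$ in the simplices with vertex sets $J_E$ such that
\begin{equation}\label{K}
t_i=w_E\,u_{E,i}\qquad(E\in\sT,\ i\in J_E),
\end{equation}
and put
\begin{equation*}
\phi(p,x;t)=(p,w,\xi),\qquad \xi_E=\big[(x_{E,i})_{i\in J_E};\,u_E\big]\in EG.
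\end{equation*}
There is a choice of $u_E$ only when $w_E=0$, and then $\xi_E$ is immaterial. The formula is equivariant, and it is continuous in $(p,x,t,u)$. The solutions $(t,u)$ of \eqref{K} form a compact space surjecting onto $\Delta^k$, so by \eqref{Q} it is continuous in $(p,x,t)$.

We check the simplicial identifications. Repeating a level repeats an entry of some colors, dividing its weight, and this does not change them as points of $EG$. Deleting a level $i$ with $t_i=0$ removes the edges with $J_E=\{i\}$, which have weight $0$. From the other colors it removes at most an entry of weight $0$. If $0<i<k$, the removed edges are internal and relation (2) applies. If $i=0$ or $k$ and some edge is removed, then it is the root or a leaf, and both sides are the base point. Thus $\phi$ is a continuous $G$-map on $|C_\bullet(A)|$.

\emph{Injectivity.} A non-base point has a representative $(p,x;t)$ with $p\neq\ast$, with all $t_i>0$, and with $(p,x)$ nondegenerate. The last condition says that no two consecutive levels have both the same partition and the same colors. Then all $w_E$ are positive, so the image is not the base point and it determines $(\sT,p,w,\xi)$. View each $\xi_E$ as a $G$-valued step function along the edge $E$ (Appendix \ref{EGsec}). By nondegeneracy, the numbers $t_0+\dots+t_{i-1}$ for $1\leq i\leq k$ are exactly the heights at which $\sT$ has a vertex or one of these functions jumps. This recovers $t$. The cross-sections of the tree between these heights recover $\sL$ and $x$.

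\emph{Surjectivity and continuity of the inverse.} Writing each color as a weighted list, we see that $\sB_{EG}(\op{P})(A)$ is a quotient of the disjoint union, over all $\sT$ and all integers $m_E\geq0$, of the spaces $Z\times D$ with
\begin{equation*}
Z=\op{P}(\sT)\times\prod_{E\in\sT}G^{m_E+1},\qquad D=w(\sT)\times\prod_{E\in\sT}\Delta^{m_E}.
\end{equation*}
By \eqref{Q}, it is enough to cover each $D$ by finitely many closed sets $D'$ such that the map $Z\times D'\to\sB_{EG}(\op{P})(A)$ lifts continuously through $\phi$.

Divide each edge $E$ into $m_E+1$ segments, and call the vertices and the division points \emph{nodes}. A point of $Z$ colors the segments by $G$. A point $(w,u)\in D$ gives them the lengths $w_Eu_{E,j}$, and so gives every node a height. For each enumeration $v_1,\dots,v_k$ of the nodes in which every node comes after those beneath it in the tree, let $D'$ be the closed set where their heights satisfy $h_1\leq\dots\leq h_k$. These sets cover $D$.

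Fix such an enumeration. Use the index $0$ for the bottom of the root and $k+1$ for the tops of the leaves, with $h_0=0$ and $h_{k+1}=1$. Place the segment running from index $j$ to index $l$ in each of the levels $j,\dots,l-1$. Every level then meets every path from the root to a leaf once, so we obtain a level tree $\sL$ with underlying tree $\sT$. Keep the labels, let each edge of $\sL$ have the color of its segment, and put $t_i=h_{i+1}-h_i$. This defines a continuous map $Z\times D'\to C_k(A)\times\Delta^k$. It is a lift through $\phi$, because the $t_i$ belonging to a segment add up to its length $h_l-h_j$.
\end{proof}

Realization commutes with orbits, so Lemma \ref{change} and Proposition \ref{unlevel} give
\begin{equation*}
\sB(\op{P}\rtimes G)\cong|C_\bullet|/G\cong\sB_{EG}(\op{P})/G .
\end{equation*}
This is \eqref{model}. By Proposition \ref{coop}, it makes $\sB(\op{P}\rtimes G)$ a cooperad.

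\subsection{The homotopy equivalence}

\begin{proof}[Proof of Theorem A]
Define based $G$-maps
\begin{equation*}
\delta\colon EG_+\wedge\sB(\op{P})\to\sB_{EG}(\op{P}),\qquad
\rho\colon\sB_{EG}(\op{P})\to EG_+\wedge\sB(\op{P}).
\end{equation*}
The map $\delta$ sends $\zeta\wedge(p,w)$ to the tree $(p,w)$ with every edge colored $\zeta$. The map $\rho$ sends $(p,w,\xi)$ to $\xi_A\wedge(p,w)$, retaining only the color of the root $A$. It is well defined because the root is never contracted. Cutting a tree of the single color $\zeta$ gives two trees of the single color $\zeta$, so $\delta$ is a morphism of $G$-cooperads.

Clearly $\rho\delta=\mathrm{id}$. Let $c_s\colon EG\times EG\to EG$ be the $G$-homotopy \eqref{join} from the first projection to the second, and set
\begin{equation*}
H_s(p,w,\xi)=\Big(p,\ w,\ \big(c_s(\xi_E,\xi_A)\big)_{E\in\sT}\Big).
\end{equation*}
This formula is continuous and equivariant. It respects the relations of Definition \ref{colored}, again because the root is never contracted. So $H$ is a based $G$-homotopy from the identity to $\delta\rho$. Passing to orbits, we find that
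\begin{equation*}
\sigma=\delta/G\colon\ EG_+\wedge_G\sB(\op{P})\longrightarrow\sB_{EG}(\op{P})/G\cong\sB(\op{P}\rtimes G)
\end{equation*}
is a morphism of cooperads, and that $\rho/G$ is an $S_n$-equivariant homotopy inverse to it in each arity $n$.
\end{proof}

\section{Discussion}\label{discsec}

We conclude by translating back to the notation of \cite{Ward}, to confirm that the cooperad structure and the map above are the ones considered there. Ward draws a point of $\sB(\op{P}\rtimes G)$ as a weighted tree with unary vertices labeled by $G$ along its branches. By \eqref{theta}, an edge of color $[x_0,\dots,x_m;u]$ is a branch divided in the proportions $u$ by unary vertices labeled $x_{j-1}^{-1}x_j$. Giving both halves of a cut edge the same color therefore copies this string of labels to both halves and leaves the other labels alone. This is the rule of \cite[Section 2]{Ward}. That section also treats other non-reduced operads, which Theorem A does not require and which we have not considered.

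Next take $\zeta=[g_1|\cdots|g_m]g_{m+1}$ in the inhomogeneous coordinates of Appendix \ref{EGsec}, and put $g=g_1\cdots g_{m+1}$. In a tree of the single color $\zeta$, every branch carries the labels $g_1,\dots,g_m$, and \eqref{theta} turns a vertex label $p$ into the composite
\begin{equation*}
g_{m+1}\circ\big(p;\,g^{-1},\dots,g^{-1}\big).
\end{equation*}
So every branch carries a copy of $\zeta$, preceded by $g^{-1}$ unless it is the root. This is the map $\sigma$ of \cite[Section 3]{Ward}. Similarly, normalizing the last entry of the root color to be $e$ turns $\rho/G$ into Ward's retraction $\pi$. The products of group elements along paths which appear in $\pi$, and which Ward's homotopy has to update as it passes each vertex, are accounted for once in Lemma \ref{change}.

\appendix

\section{Homogeneous $EG$}\label{EGsec}

Following \cite{Segal1}, let $EG$ be the realization of the simplicial space $[m]\mapsto G^{m+1}$ whose faces delete entries and whose degeneracies repeat them. Its points are weighted lists
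\begin{equation*}
[x;u]=[x_0,\dots,x_m;u_0,\dots,u_m],\qquad x_j\in G,\quad u\in\Delta^m .
\end{equation*}
An entry of weight $0$ may be deleted, and two equal adjacent entries may be merged, adding their weights. The group acts by left multiplication on all entries. As in \cite{Segal2}, such a point determines a step function $[0,1)\to G$, which takes the values $x_0,\dots,x_m$ on successive half-open intervals of lengths $u_0,\dots,u_m$.

Concatenation of lists gives a $G$-homotopy from the first projection $EG\times EG\to EG$ to the second:
\begin{equation}\label{join}
c_s\big([x;u],[y;v]\big)=\big[x,y;\ (1-s)u,\ sv\big],\qquad 0\leq s\leq1 .
\end{equation}
The formula respects the identifications in each variable, so it is continuous. It is the grafting and scaling which is also used in the appendix of \cite{Ward}.

The model used in \cite{Ward} is the two-sided bar construction $B(\ast,G,G)$, a right $G$-space. It is simplicially isomorphic to ours by
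\begin{equation*}
[g_1|\cdots|g_m]g_{m+1}\longmapsto(x_0,\dots,x_m),\qquad x_j=(g_{j+1}\cdots g_{m+1})^{-1}.
\end{equation*}
Right multiplication by an element of $G$ corresponds to left multiplication by its inverse, so the two Borel constructions agree.

\end{document}
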